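\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ra}{\rightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\nf}{\normalfont}
\newcommand{\cEnd}{\mathcal{E}nd}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{notation}{Notation}[section]
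\newtheorem{conj}[notation]{Conjecture}
\newtheorem{defn}[notation]{Definition}
\newtheorem{teo}[notation]{Theorem}
\newtheorem{lem}[notation]{Lemma}
\newtheorem{cor}[notation]{Corollary}
\newtheorem{prop}[notation]{Proposition}
\newtheorem{rem}[notation]{Remark}

\title{PERIODS OF GORENSTEIN ORBIFOLDS\\ AND OF THEIR CREPANT RESOLUTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the B-model counterpart of Ruan's crepant resolution conjecture, in every dimension and for arbitrary local groups.
Let $[Y]$ be a Calabi-Yau orbifold with a projective crepant resolution $Z$.
From the universal deformation of $Z$ we construct the universal non-commutative deformation of $[Y]$, twisted sectors included.
We prove that the volume forms of the two families have the same periods to all orders.
Hence the Picard-Fuchs systems agree, and the Yukawa coupling of $Z$ is given by the Hochschild cup product of $[Y]$.
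The two variations of Hodge structure are isomorphic up to direct summands of level at most $\dim Z-4$, and in dimension four they are isomorphic.
No derived equivalence between $[Y]$ and $Z$ is assumed.\\
\\
Mathematics Subject Classification 2020: Primary 14E16; Secondary 14D07; 14J32; 16E40
\end{abstract}

\section*{0 \, \,Introduction}

Dixon, Harvey, Vafa and Witten \cite{DHVW} predicted that strings on a Calabi-Yau orbifold $[Y]$ and strings on a crepant resolution $Z$ belong to a single family of theories.
For Hodge numbers this is a theorem of Yasuda \cite{Ya} and of Lupercio and Poddar \cite{LP}: those of $Z$ are those of the Chen-Ruan cohomology \cite{CR} of $[Y]$.
The prediction also concerns two finer structures. The A-model depends on the K\"ahler moduli and the B-model on the complex moduli.

The A-model is the subject of Ruan's conjecture \cite{Ru}.
Perroni \cite{Pe} investigated it for transversal $ADE$ singularities, which are the singularities that a Gorenstein orbifold has in codimension two.
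Later results include the toric case \cite{CIJ} and, for Kleinian singularities, \cite{BM} and \cite{LiP}.

In the B-model one wants to compare period maps, and the first difficulty is that $Z$ has more deformations than the stack $[Y]$.
The additional ones come from the transversal $ADE$ locus; they are the deformations used in \cite[Sec.~7.3]{Pe}.
On the orbifold they should correspond to the twisted sectors of the Hochschild cohomology group $\HH^2([Y])$, that is, to non-commutative deformations.
These were studied for Kleinian singularities by Crawley-Boevey and Holland \cite{CBH}, for symplectic quotients by Etingof and Ginzburg \cite{EG} and by Ginzburg and Kaledin \cite{GK}, and in the presence of discrete torsion in \cite{CGW}.
The cup product on $\HH^*([Y])$, which plays the role of the Chen-Ruan product, is studied in \cite{NS} and \cite{CH}.

The B-models agree whenever the derived categories of $[Y]$ and $Z$ are equivalent.
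Such an equivalence is known in dimension at most three \cite{KV}, \cite{BKR}, \cite{CT}, in the toric case \cite{Kaw}, and for symplectic linear quotients \cite{BK}.
In general its existence is the derived McKay conjecture \cite{Re}.
We know of no published proof of that conjecture in dimension four, and of no general comparison of periods in the twisted directions that avoids it.

Here we give such a comparison for all local groups and all projective crepant resolutions. Let $d$ be the dimension.
To every formal deformation of $Z$ we attach a non-commutative deformation of $[Y]$, and we show that the two variations of Hodge structure agree up to direct summands of level at most $d-4$ (Th.~\ref{main}).
In the Calabi-Yau case the construction identifies the universal deformations, the periods of the volume forms, and the rings generated by $\HH^2$ (Th.~\ref{cy}).
For $d=4$ it identifies the whole variations.
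For $d\geq 5$ we fall short of this: we prove that the remaining summands have the same Hodge numbers, but not that they are isomorphic.
They do not contribute to the periods of the volume form.
Ruan's conjecture and the derived McKay conjecture are not proved here.

The idea is to deform the functor of Gonzalez-Sprinberg and Verdier \cite{GSV} without asking it to be an equivalence.
Its composite with its adjoint is an endomorphism of the variation of Hodge structure, and we bound the level of the summand on which this endomorphism is nilpotent.
Three known tools enter the proof: the theorem of Bridgeland, King and Reid; the deformation of threefold flops by means of an involution, due to Koll\'ar and Mori \cite{Ko}, \cite{KM}; and the transfer of deformations through a tilting bundle (see e.g. \cite{Kar}).

Section 1 contains the conjecture and the statement of the results.
In Section 2 we collect what we need from the McKay correspondence.
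The deformation of the orbifold is built in Section 3 and the deformed functor in Section 4.
The theorems are deduced in Section 5.
One statement about threefolds is used along the way, and its proof is given in Section 6.

\subsection*{Notation}
The ground field is $\C$.
An orbifold $[Y]$ is a smooth, separated, connected Deligne-Mumford stack of finite type with trivial generic stabilizer. Its coarse space is $\pi:[Y]\ra Y$.
We always assume that $[Y]$ is Gorenstein, i.e. that the local groups act on the tangent spaces with determinant one.
We fix a projective crepant resolution $\rho:Z\ra Y$.
The variety $Y$ has dimension $d$ and is projective, except in local statements where we say that it is affine.

Categories are idempotent complete pretriangulated dg categories, and their limits and tensor products are derived.
We write $D(X)$ for the category of perfect complexes on $X$.
The letter $A$ denotes a local Artin $\C$-algebra.
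We put $R=\C[[t_1,\dots,t_m]]$, with maximal ideal $\m$, and $R_n=R/\m^{n+1}$.

\section{The crepant resolution conjecture for the B-model}

We first describe the periods of a family of categories. Then we state the conjecture and our results.

\begin{defn}\label{fd}\nf
Let $\cD$ be a smooth and proper category over $\C$.
A \textit{formal deformation} $\cD_R$ of $\cD$ is a sequence of smooth and proper $R_n$-linear categories $\cD_n$, with $\cD_0=\cD$ and equivalences $\cD_{n+1}\ot_{R_{n+1}}R_n\cong\cD_n$, such that the maps of periodic cyclic homology $\HP_*(\cD_n/\C)\ra\HP_*(\cD/\C)$ are bijective.
\end{defn}

Goodwillie's theorem \cite{Go} says that $\HP_*(-/\C)$ does not change when an algebra is divided by a nilpotent ideal.
So a formal deformation $Z_R=(Z_n)$ of $Z$ gives a formal deformation of $D(Z)$.

Put $H=\HP_0(\cD)\oplus\HP_1(\cD)$.
By Kaledin's degeneration theorem, in the relative form of \cite{Ma}, the modules $\HH_i(\cD_n/R_n)$ are free and commute with base change, and the Hodge to de Rham spectral sequence degenerates.
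Hence the natural map
$$
H\ot R_n\cong\HP_*(\cD_n/\C)\ot R_n\longrightarrow\HP_*(\cD_n/R_n)
$$
is bijective, by Nakayama's lemma. This is the Gauss-Manin trivialization.
The images of the groups $\HC^-_i(\cD_n/R_n)$ define, in the limit, direct summands $F_i\subset H\ot R$ of parity $i$, with
$$
F_{i+2}\subset F_i,\qquad F_i/F_{i+2}=\varprojlim\HH_i(\cD_n/R_n).
$$
Moreover $H$ carries the non-degenerate Mukai pairing $\lan\ ,\ \ran$, induced by the functor $\Hom$ \cite{Sh}.

\begin{defn}\nf
The \textit{variation of Hodge structure} of $\cD_R$ is the triple $(H,F_\bullet,\lan\ ,\ \ran)$.
A \textit{morphism} of variations is an even linear map whose $R$-linear extension respects $F_\bullet$.
The \textit{Hodge numbers} of a direct summand are the ranks of its modules $F_i/F_{i+2}$.
The summand has \textit{level at most $e$} if they vanish for $|i|>e$.
\end{defn}

For $Z_R$ one recovers the classical variation on $H^*(Z,\C)$, with $F_i=\bigoplus_{w\equiv i\ (2)}F^{(w+i)/2}H^w$ \cite{FT}, \cite{We}.
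For the orbifold, $\HH_i([Y])$ is the sum of the Chen-Ruan groups $H^{p,q}_{\rm CR}([Y])$ with $p-q=i$ \cite{HLP}.
So \cite{Ya} and \cite{LP} give
\begin{equation}\label{mckay}
\dim\HH_i([Y])=\dim\HH_i(Z)\qquad\mbox{for all }i.
\end{equation}

We use the following standard properties.

\begin{prop}\label{std}
\begin{enumerate}
\item Let $\Phi_n:\cD_n\ra\cD'_n$ be $R_n$-linear functors compatible with base change. Then the map $H\ra H'$ induced by $\Phi_0$ is a morphism of variations. So is the map induced by the right adjoint of $\Phi_0$.
\item Adjoint functors induce adjoint maps for the Mukai pairings.
\item {\nf(\cite{Ge}, \cite{PVV})} For $v\in(\m/\m^2)^*$ let $\kappa(v)\in\HH^2(\cD)$ be the Kodaira-Spencer class. At the origin, differentiation along $v$ sends $F_i$ to $F_{i-2}$. The induced map $\HH_i(\cD)\ra\HH_{i-2}(\cD)$ is, up to a universal sign, the cap product with $\kappa(v)$.
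\end{enumerate}
\end{prop}

\noindent Part 1 is the functoriality of cyclic homology, together with the fact that a linear functor between smooth and proper categories has linear adjoints which commute with base change (cf. \cite{TV}). Part 2 follows from the definition of the pairing.

We call $\cD_R$ \textit{universal} if $\kappa:(\m/\m^2)^*\ra\HH^2(\cD)$ is bijective.
We call $[Y]$ \textit{Calabi-Yau} if $d\geq3$, the canonical bundle is trivial, and $H^i(Y,\cO_Y)=0$ for $0<i<d$.
In that case $\HH^2(Z)=H^1(Z,T_Z)$. By the Bogomolov-Tian-Todorov theorem the Kuranishi family of $Z$ has a smooth base, so it is universal in our sense.

The prediction for the B-model can now be formulated as follows. It is implied by the derived McKay conjecture.

\begin{conj}\label{B}
Let $[Y]$ be a Calabi-Yau orbifold and let $Z_R$ be the universal deformation of $Z$.
There is a universal deformation of $D([Y])$ over $R$ whose variation of Hodge structure is isomorphic to that of $Z_R$, compatibly with the pairings.
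\end{conj}

Our first result needs no Calabi-Yau condition.
Let $W\subset Y$ be the set of points at which $Y$ is neither smooth nor of transversal $ADE$ type, and put
$$
e=\min(d-4,\dim W).
$$

\begin{teo}\label{main}
Every formal deformation $Z_R$ of $Z$ determines a formal deformation $\cD_R$ of $D([Y])$.
The variations $H$ of $\cD_R$ and $H'$ of $Z_R$ have orthogonal decompositions into direct summands
$$
H=H_{\rm inv}\oplus H_{\rm nil},\qquad H'=H'_{\rm inv}\oplus H'_{\rm nil}
$$
with the following properties.
\begin{enumerate}
\item There is an isomorphism of variations $\Theta:H_{\rm inv}\ra H'_{\rm inv}$ which preserves the pairings.
\item $H_{\rm nil}$ and $H'_{\rm nil}$ have the same Hodge numbers, and level at most $e$.
\end{enumerate}
\end{teo}

\begin{teo}\label{cy}
Let $[Y]$ be Calabi-Yau and let $Z_R$ be universal. Denote by $\kappa$ and $\kappa'$ the Kodaira-Spencer maps of $\cD_R$ and $Z_R$.
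\begin{enumerate}
\item The deformation $\cD_R$ is universal.
\item If $\Om$ generates the line $F_d\subset H\ot R$, then $\Om'=\Theta(\Om)$ is defined and is a relative volume form of $Z_R$.
Thus $\Om$ and $\Om'$ have the same space of periods, and satisfy the same Picard-Fuchs equations.
\item The map $\kappa'\circ\kappa^{-1}$ extends to an isomorphism from the subring of $\HH^*([Y])$ generated by $\HH^2([Y])$ onto the subring of $\bigoplus_pH^p(Z,\wedge^pT_Z)$ generated by $H^1(Z,T_Z)$. The Yukawa couplings agree: at the origin,
\begin{equation}\label{yuk}
\lan\Om,\ \kappa(v_1)\cdots\kappa(v_d)\cap\Om\ran=\lan\Om',\ \kappa'(v_1)\cdots\kappa'(v_d)\cap\Om'\ran .
\end{equation}
\item Conjecture \ref{B} holds if $d\leq4$. In every dimension it holds if $W$ is finite.
\end{enumerate}
\end{teo}

\section{McKay correspondence}

This Section fixes a description of $[Y]$ by a sheaf of algebras, and recalls the cases in which the McKay functor is an equivalence.

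Put $Y^\circ=Y\setminus W$.
A point lies in $Y^\circ$ exactly when its local group fixes a subspace of codimension at most two of the tangent space.
Hence $W$ is closed, of codimension at least three.
For $V\subset Y$ open we write $V^\circ=V\cap Y^\circ$.

\begin{notation}\nf
The local groups act faithfully on the tangent spaces. So for $k_0$ large the fibers of $E=\bigoplus_{k=0}^{k_0}T_{[Y]}^{\ot k}$ contain all their irreducible representations. Put
$$
M=\pi_*E,\qquad r={\rm rk}\,M,\qquad\La=\pi_*\cEnd(E)=\cEnd(M).
$$
The functor $\pi_*\mathcal{H}om(E,-)$ identifies coherent sheaves on $[Y]$ with coherent right $\La$-modules.
The $\cO_Y$-module $\La$ is maximal Cohen-Macaulay, and $\cO_Y$ is a direct summand of $M$.

Let $\rho':Z'\ra Y$ be the closure of the smooth locus of $Y$ in the Grassmannian of rank $r$ quotients of $M$. Let $\cT'$ be the universal quotient on $Z'$.
\end{notation}

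On a chart $U/G$ of $Y$, the variety $Z'$ is the main component of the $G$-Hilbert scheme of $U$. The bundle $\cT'$ is a sum of tautological bundles in which each of them occurs.
Since the next statement is \'etale local on $Y$, it is contained in \cite{GSV}, \cite{KV} and \cite{BKR}; see also \cite{CT}.

\begin{teo}\label{bkr}
Suppose that $W=\emptyset$ or that $d=3$, with $Y$ not necessarily projective. Then $Z'$ is a crepant resolution,
$$
\rho'_*\cT'=M,\qquad R\rho'_*\cEnd(\cT')=\La,
$$
and $-\ot^L_\La\cT':D([Y])\ra D(Z')$ is a $Y$-linear equivalence.
\end{teo}

A variety with transversal $ADE$ singularities has only one crepant resolution \cite[Prop.~4.2]{Pe}.
So $Z=Z'$ over $Y^\circ$. We denote by $\cT$ the restriction of $\cT'$ to $\rho^{-1}(Y^\circ)$.

\begin{lem}\label{depth}
Let $V\subset Y$ be affine and open, and put $L^i=H^i(\rho^{-1}(V^\circ),\cEnd(\cT))$.
Then $L^0=\La(V)$ and $L^1=0$. No non-zero element of $L^2$ has support of codimension at least four in $V$.
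\end{lem}

\noindent\textbf{Proof.}
By Th.~\ref{bkr} we have $L^i=H^i(V^\circ,\La)$.
Since $\La$ is maximal Cohen-Macaulay, $H^j_W(V,\La)=0$ for $j\leq2$.
This gives the first two claims, and $L^2=H^3_W(V,\La)$.
If $W_1\subset W$ is closed of codimension at least four, the elements of $L^2$ supported on $W_1$ form the group $H^3_{W_1}(V,\La)=0$. \qed

\section{Deformations of the orbifold}

We show in this Section that $\cT$ follows every deformation of $Z$, locally on $Y$. Its endomorphism algebras then define a deformation of $[Y]$.

Let $Z_A$ be a deformation of $Z$ over $A$.
Quotient singularities are rational, so $Y_A=(Y,\rho_*\cO_{Z_A})$ is a flat deformation of $Y$. We write $V_A$ for its restriction to an open set $V$.

\subsection{Reduction to threefolds}

The proof of the following Proposition is the content of Section 6.

\begin{prop}\label{flop}
Let $Y$ be affine of dimension three.
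There is an open set $O$, common to $Z$ and $Z'$ and containing $\rho^{-1}(Y^\circ)$, such that:
\begin{enumerate}
\item the complements $C=Z\setminus O$ and $C'=Z'\setminus O$ are finite unions of complete rational curves;
\item for every deformation $Z_A$ of $Z$, the restriction of $Z_A$ to $O$ extends to a deformation $Z'_A$ of $Z'$, compatibly with base change in $A$.
\end{enumerate}
\end{prop}

\begin{notation}\label{gen}\nf
Let $V\subset Y$ be affine and open, and suppose that $W\cap V$ has components of dimension $d-3$.
Choose a map $s=(s_1,\dots,s_{d-3}):V\ra\A^{d-3}$ which is dominant on each of these components, and lift the $s_j$ to functions on $V_A$.
Let $k$ be an algebraic closure of $\C(s_1,\dots,s_{d-3})$.
We denote by $\flat$ the restriction to $V$ followed by the flat base change $\C[s]\ra k$.

By generic smoothness, the components of $[Y]^\flat$ are Gorenstein orbifolds of dimension three over $k$. They have affine coarse spaces and crepant resolution $Z^\flat$.
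Their points which are neither smooth nor of transversal $ADE$ type form the finite set $W^\flat$.
The scheme $Z_A^\flat$ is a deformation of $Z^\flat$ over $A\ot_\C k$.
The field $k$ is isomorphic to $\C$, so results on complex threefolds apply to each component.
\end{notation}

\begin{prop}\label{taut}
Let $V\subset Y$ be affine and open.
The bundle $\cT$ on $\rho^{-1}(V^\circ)$ deforms to a bundle $\cT_A$ on the corresponding open set of $Z_A$, uniquely up to isomorphism.
The modules
$$
\La_A(V)=\End(\cT_A),\qquad M_A(V)=H^0(\cT_A)
$$
are flat over $A$ and finite over $\cO(V_A)$. They reduce to $\La(V)$ and $M(V)$.
\end{prop}

\noindent\textbf{Proof.}
By Lemma \ref{depth} we have $L^1=0$.
This gives uniqueness. It also shows that the formation of $\End(\cT_A)$ commutes with base change and yields a flat $A$-module.
The same holds for $H^0(\cT_A)$, since $\cT$ is a direct summand of $\cEnd(\cT)$.
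Finiteness follows from finiteness of the reductions, as the maximal ideal of $A$ is nilpotent.

We prove existence first when $d=3$, taking $Y=V$.
By Th.~\ref{bkr} we have $H^2(Z',\cEnd(\cT'))=0$.
So $\cT'$ deforms to the scheme $Z'_A$ of Prop.~\ref{flop}, and we restrict this deformation to $\rho^{-1}(V^\circ)$.

In general we argue by induction on the length of $A$.
Let $A\ra\bar A$ be a surjection with kernel of length one, and suppose that $\cT_{\bar A}$ exists.
The obstruction to lifting it is an element $o\in L^2$, and it is supported on $W$.
If $W\cap V$ has no component of dimension $d-3$, then $o=0$ by Lemma \ref{depth}.

Otherwise we use Notation \ref{gen}.
By the case $d=3$, the bundle $\cT^\flat$ deforms over $A\ot k$.
By uniqueness, this deformation lifts $\cT_{\bar A}^\flat$.
So the image of $o$ in $L^2\ot_{\C[s]}k$ vanishes, and $o$ is killed by a non-zero polynomial in $s$.
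Such a polynomial vanishes identically on no component of $W\cap V$ of dimension $d-3$.
Hence the support of $o$ has codimension at least four, and $o=0$. \qed

\subsection{The deformed category}

The bundles $\cT_A$ for different $V$ need not glue, but the categories which they generate do.
Let $\cP_A(V)$ be the additive category of those bundles which are direct summands of finite sums of copies of $\cT_A$.
It does not depend on the choice of $\cT_A$, and it is equivalent to the category of finitely generated projective $\La_A(V)$-modules.
For affine $V'\subset V$, restriction of bundles gives a functor $\cP_A(V)\ra\cP_A(V')$.
On morphisms it is the base change along $\cO(V_A)\ra\cO(V'_A)$.

\begin{defn}\nf
We put $\cD_A=\varprojlim_V{\rm Perf}(\cP_A(V))$, where $V$ runs over the affine open subsets of $Y$.
\end{defn}

Thus an object of $\cD_A$ is locally a perfect complex of $\La_A(V)$-modules, and $\cD_\C=D([Y])$.

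\begin{prop}\label{def}
For a formal deformation $Z_R$, the categories $\cD_n=\cD_{R_n}$ form a formal deformation of $D([Y])$.
\end{prop}

\noindent\textbf{Proof.}
The categories of all dg modules over the $\cP_A(V)$ form a quasi-coherent sheaf of categories on $Y_A$, which locally has a compact generator.
By \cite[Th.~0.2]{To}, its category of global sections has a compact generator. The compact objects form $\cD_A$.
So $\cD_A$ is the category of perfect modules over a dg algebra $B$, which we take cofibrant over $A$.
Compatibility with base change in $A$ can be checked on $Y$ locally, where it follows from Prop.~\ref{taut}.

A dg module $X$ over a dg $A$-algebra is perfect as soon as $X\ot^L_A\C$ is perfect.
Indeed, a composition series of $A$ gives every dg module $N$ a finite functorial filtration with quotients $N\ot^L_A\C$. It follows that $R\Hom(X,-)$ commutes with direct sums.
Apply this to $B$ as an $A$-module and as a $B\ot_AB^{\rm op}$-module.
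Since $D([Y])$ is proper and smooth, so is $\cD_A$ over $A$.

Finally, periodic cyclic homology takes localization sequences to exact triangles \cite{Ke}.
So $\HP_*(\cD_A/\C)$ is computed by Mayer-Vietoris from a finite affine covering of $Y$.
On each intersection $V$, Goodwillie's theorem gives $\HP_*(\La_A(V)/\C)=\HP_*(\La(V)/\C)$. \qed

\section{The deformed McKay functor}

We now fix a formal deformation $Z_R$ and construct functors from $\cD_n$ to $D(Z_n)$.
It is essential that the base $R$ is regular, because this makes coherent sheaves on the total space perfect.

\subsection{Construction}

Let $V\subset Y$ be affine and open. Put $V_R=\Spec\varprojlim\cO(V_{R_n})$; this is an integral noetherian scheme.
An ample line bundle on $\rho^{-1}(V)$ deforms to all orders, because $H^2(\rho^{-1}(V),\cO)=0$.
By Grothendieck's existence theorem, the restrictions of the $Z_n$ are the reductions of a projective scheme $\cZ\ra V_R$.
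It is flat over $R$ and its closed points lie on the smooth central fiber, so $\cZ$ is regular.
The map $\cZ\ra V_R$ is birational, since it is an isomorphism near the smooth points of $V$.

Choose the bundles $\cT_{R_n}$ compatibly, as the proof of Prop.~\ref{taut} allows.
Any two such systems are isomorphic, because $L^1=0$.
Let $\cP_R(V)$ be the category of direct summands of finite sums of copies of this system.
Its modules of morphisms are flat over $R$, and its reduction to $R_n$ is $\cP_{R_n}(V)$.
An object $P=(P_n)$ has a finite $\cO(V_R)$-module of sections
$$
M(P)=\varprojlim H^0(P_n).
$$
We write $M_R$ for this module when $P=(\cT_{R_n})$. It has rank $r$.

Let ${\rm Gr}\ra V_R$ be the Grassmannian of rank $r$ quotients of $M_R$.
Let $\Ga\subset\cZ\times_{V_R}{\rm Gr}$ be the closure of the generic point of $V_R$, with projections
$$
p:\Ga\ra\cZ,\qquad q:\Ga\ra V_R .
$$
This is the minimal modification of $\cZ$ on which all the sheaves $q^*M(P)/{\rm torsion}$ are locally free. In particular it does not depend on any choice. We define
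\begin{equation}\label{G}
G(P)=Rp_*\big(q^*M(P)/{\rm torsion}\big).
\end{equation}
The complex $G(P)$ is perfect, because $\cZ$ is regular.

\begin{rem}\label{flat}\nf
Schematic closures and derived direct images commute with flat base change. Hence so do $\Ga$ and $G$.
We use this for $V'_R\ra V_R$, where $V'\subset V$ is affine and open.
We also use it for $V^\flat_R\ra V_R$, where the lifts in Notation \ref{gen} are chosen compatibly in $n$.
Both maps are flat, since they are maps of $\m$-adically complete noetherian rings which are flat modulo every power of $\m$.
\end{rem}

\begin{prop}\label{functor}
There are $Y_{R_n}$-linear functors $\Phi_n:\cD_n\ra D(Z_n)$, compatible with base change in $n$.
Over $Y^\circ$, the functor $\Phi_0$ is the equivalence of Th.~\ref{bkr}.
\end{prop}

\noindent\textbf{Proof.}
Formula \eqref{G} is the composite of an additive functor to vector bundles on $\Ga$ with $Rp_*$.
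So it defines an $\cO(V_R)$-linear functor ${\rm Perf}(\cP_R(V))\ra D(\cZ)$.
Tensoring over $R$ with $R_n$, we get functors
$$
{\rm Perf}(\cP_{R_n}(V))\ra D(Z_n|_{\rho^{-1}(V)}).
$$
They are natural in $V$ by Rem.~\ref{flat}, and $\Phi_n$ is their limit.

If $V\subset Y^\circ$, then $P$ comes from a vector bundle on $\cZ$.
This bundle is generated by $M(P)$, by Nakayama's lemma.
So $\Ga=\cZ$ and $G(P)=P$. \qed

\subsection{The defect of the functor}

The functor $\Phi=\Phi_0:D([Y])\ra D(Z)$ may depend on the family $Z_R$, and we do not claim that it is an equivalence.
Let $\Phi^R$ be its right adjoint, and define $N$ by the exact triangle
\begin{equation}\label{N}
{\rm id}\ra\Phi^R\Phi\ra N .
\end{equation}
These functors are $Y$-linear and commute with flat base change on $Y$.
We identify functors with their Fourier-Mukai kernels \cite{BFN}.
By Prop.~\ref{functor}, the kernel $N$ is supported on the part $\Sigma$ of $[Y]\times_Y[Y]$ which lies over $W$.

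\begin{lem}\label{three}
Let $Y$ be affine of dimension three. Then $N\circ N$ has class zero in the Grothendieck group of sheaves of finite length on $[Y]\times[Y]$.
\end{lem}

\noindent\textbf{Proof.}
\textit{Step 1.} We express $\Phi$ through $Z'$.
Take $V=Y$, and let $Z'_n$ be the deformations given by Prop.~\ref{flop}.
The functions on $Z_n$ and those on $Z'_n$ both coincide with the functions on their common part over $Y^\circ$.
So the $Z'_n$ are the reductions of a regular scheme $\cZ'$, projective and birational over the same $V_R$.

The bundle $\cT'$ deforms to $\cZ'$, since $H^2(Z',\cEnd(\cT'))=0$.
The module of sections of this deformation is $M_R$: restriction over $Y^\circ$ is a map of flat $R_n$-modules which is bijective modulo $\m$.
The sections generate, so we get a morphism $\cZ'\ra{\rm Gr}$.
It is proper and is a closed immersion on the central fiber, hence it is a closed immersion.
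Therefore $\Ga$ is the graph of the birational map $\cZ\dashrightarrow\cZ'$.
It follows that $\Phi$ is the equivalence $D([Y])\cong D(Z')$ followed by the functor $K:D(Z')\ra D(Z)$ with kernel $\cO_\Ga\ot^L_R\C$.

\textit{Step 2.} We locate the support of the defect.
At a closed point of $O$, the completed local rings of $\cZ$ and $\cZ'$ are identified over $V_R$.
By faithfully flat descent, both projections of $\Ga$ are isomorphisms near $O$.
So the kernel of $K$ is the structure sheaf of the diagonal of $O$ outside $C'\times C$.
The transposed statement holds for its right adjoint $K^R$.
Hence the cone $N'$ of ${\rm id}\ra K^RK$ is supported on $C'\times C'$.

\textit{Step 3.} The components of $C'$ are rational.
Normalizing them, we see that the Grothendieck group of coherent sheaves on $C'\times C'$ is generated by external products $S_1\boxtimes S_2$.
The convolution of $S_1\boxtimes S_2$ and $S_3\boxtimes S_4$ has class
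$$
\chi(Z',S_2\ot^LS_3)\cdot[S_1\boxtimes S_4].
$$
The sheaves $S_2$ and $S_3$ have complete supports of dimension at most one in a smooth threefold. So this Euler characteristic is zero by Riemann-Roch.
Thus $N'\circ N'$ has class zero among complexes supported over $W\times W$.
The equivalence $D([Y])\cong D(Z')$ is $Y$-linear and carries $N$ to $N'$, so the Lemma follows. \qed

\begin{prop}\label{level}
The functor $N\circ N$ acts by zero on $\HH_i([Y])$ for $|i|>e$.
\end{prop}

\noindent\textbf{Proof.}
We first show that the class of $N\circ N$ is a combination of classes of sheaves supported over a closed set $W_1\subset W$ of dimension at most $e$.
If $\dim W\leq d-4$ we take $W_1=W$.

Otherwise let $\eta$ be the generic point of a component of $W$ of dimension $d-3$, and apply Notation \ref{gen} near $\eta$.
Since $N\circ N$ is $Y$-linear, its kernel comes from the fiber product over $\A^{d-3}$.
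By Rem.~\ref{flat}, its base change to $k$ is the corresponding kernel for the threefold $[Y]^\flat$ and the deformation $(Z_n^\flat)$.
That kernel has class zero by Lemma \ref{three}.
Extension of the ground field is injective on Grothendieck groups of sheaves of finite length.
So the class of $N\circ N$ vanishes on the fiber of $\Sigma$ over $\eta$.
This holds for every such $\eta$, and the localization sequence for coherent sheaves on $\Sigma$ provides $W_1$.

The action of a kernel on Hochschild homology depends only on its class.
By resolution of singularities and noetherian induction, the class of a sheaf on $[Y]\times\pi^{-1}(W_1)$ is a combination of direct images from products $[Y]\times S$. Here $S$ is a smooth proper Deligne-Mumford stack of dimension at most $e$.
The action of such a direct image factors through $\HH_i(S)$, which is zero for $|i|>\dim S$. \qed

\section{Comparison of the periods}

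We combine the results of the last two Sections to prove the theorems of Section 1.

\subsection{Proof of Theorem \ref{main}}

The deformation $\cD_R$ is the one of Prop.~\ref{def}.
Let $\varphi:H\ra H'$ and $\varphi^R:H'\ra H$ be induced by $\Phi$ and $\Phi^R$.
By Prop.~\ref{functor} and Prop.~\ref{std} they are morphisms of variations. Put
$$
\psi=\varphi^R\varphi,\qquad\psi'=\varphi\varphi^R .
$$

The Serre functors of $[Y]$ and $Z$ are both given by the pull-back of $\omega_Y[d]$, because $\rho$ is crepant.
So the $Y$-linear functor $\Phi$ commutes with them, and its left adjoint is isomorphic to $\Phi^R$. Hence
\begin{equation}\label{adj}
\lan\psi x,y\ran=\lan\varphi x,\varphi y\ran=\lan x,\psi y\ran\qquad\mbox{for }x,y\in H .
\end{equation}
In the same way $\psi'$ is self-adjoint.

Let $H_{\rm nil}$ be the generalized kernel of $\psi$, and let $H_{\rm inv}$ be the sum of its other generalized eigenspaces.
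Define $H'_{\rm nil}$ and $H'_{\rm inv}$ by means of $\psi'$.
The projectors onto these spaces are polynomials in $\psi$ and $\psi'$ with complex coefficients.
So they are self-adjoint morphisms of variations, and we obtain orthogonal decompositions into direct summands.

The map $\varphi$ restricts to an isomorphism of variations $H_{\rm inv}\ra H'_{\rm inv}$, with inverse $\psi^{-1}\varphi^R$.
Choose a complex polynomial $h$ such that $h(\psi)^2\psi=1$ on $H_{\rm inv}$, and set
$$
\Theta=\varphi\circ h(\psi):H_{\rm inv}\ra H'_{\rm inv}.
$$
This is again an isomorphism of variations. By \eqref{adj},
$$
\lan\Theta x,\Theta y\ran=\lan x,h(\psi)^2\psi y\ran=\lan x,y\ran .
$$
This proves 1.

At the origin, the $i$-th graded piece of $H_{\rm nil}$ is the generalized kernel of $\psi$ on $\HH_i([Y])$.
By \eqref{N} and Prop.~\ref{level}, we have $(\psi-1)^2=0$ on $\HH_i([Y])$ for $|i|>e$.
So $H_{\rm nil}$ has level at most $e$.
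By \eqref{mckay} and part 1, $H'_{\rm nil}$ has the same Hodge numbers as $H_{\rm nil}$. \qed

\subsection{Proof of Theorem \ref{cy}}

On both sides $\HH_i=0$ for $i>d$, and $\HH_d$ is a line.
The cap product with a generator of this line is an isomorphism $\HH^j\cong\HH_{d-j}$, because the canonical bundles are trivial.

Since $d>e$, the line $F_d$ lies in $H_{\rm inv}\ot R$, and likewise for $Z_R$.
So $\Theta$ carries $\Om$ to a generator $\Om'$ of $F_d$ for $Z_R$.
The periods of $\Om$ are the power series $\lambda(\Om)$ with $\lambda\in H^*$.
As $\Theta$ is constant and injective, they are also the periods of $\Om'$. This proves 2.

For the next two parts we work at the origin.
The derivative of the Hodge filtration preserves direct summands and commutes with morphisms of variations.
By Prop.~\ref{std}.3 we get, for every polynomial $f$ in the tangent vectors,
\begin{equation}\label{higgs}
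\Theta\big(f(\kappa)\cap\Om\big)=f(\kappa')\cap\Om' .
\end{equation}
Since $d-2>e$, the map $\Theta$ induces a bijection $\HH_{d-2}([Y])\ra\HH_{d-2}(Z)$.
The map $\kappa'$ is bijective, so \eqref{higgs} for linear $f$ shows that $\kappa$ is bijective. This proves 1.

For general $f$, equation \eqref{higgs} shows that $f(\kappa)=0$ if and only if $f(\kappa')=0$.
So the subrings generated by $\HH^2$ are isomorphic.
On $Z$, the product of classes of $H^1(Z,T_Z)$ in $\HH^*(Z)$ corresponds to their exterior product \cite{CV}.
Equation \eqref{yuk} follows from \eqref{higgs}, because $\Theta$ preserves the pairings. This proves 3.

If $d\leq4$ or $W$ is finite, then $e\leq0$.
So $H_{\rm nil}$ and $H'_{\rm nil}$ are even, with $F_2=0$ and with $F_0$ the whole module.
Every linear isomorphism between them is therefore an isomorphism of variations.
They have the same dimension. Their pairings are non-degenerate, and $(-1)^d$-symmetric by Serre duality.
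Hence they are isometric, and adding an isometry to $\Theta$ proves 4. \qed

\vspace{0.2cm}

As an application, the selection rule of orbifold string theory holds for the classical Yukawa coupling of $Z$.
Let $[Y]=[X/G]$ be a Calabi-Yau orbifold which is a global quotient by a finite group, and let $\Delta_g\subset X\times X$ be the graph of $g$. Then
$$
\HH^*([Y])=\Big(\bigoplus_{g\in G}\Ext^*(\cO_{\Delta_1},\cO_{\Delta_g})\Big)^G .
$$
Through Th.~\ref{cy} this decomposes $H^1(Z,T_Z)$ into summands indexed by the conjugacy classes of $G$.

\begin{cor}
Let $v_j\in H^1(Z,T_Z)$ lie in the summand of the class $C_j$, for $j=1,\dots,d$.
If $1\notin C_1\cdots C_d$, then $v_1\wedge\dots\wedge v_d=0$ in $H^d(Z,\wedge^dT_Z)$.
\end{cor}

\noindent\textbf{Proof.}
Before taking invariants, the product is graded by $G$.
For $g\neq1$, the group $\Ext^{2d}(\cO_{\Delta_1},\cO_{\Delta_g})$ is Serre dual to $\Hom(\cO_{\Delta_g},\cO_{\Delta_1})=0$.
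So the product vanishes on the orbifold, and Th.~\ref{cy}.3 applies. \qed

\section{Deformations of threefold flops}

It remains to prove Prop.~\ref{flop}.
The following Lemma is the infinitesimal form of the deformation of flops in \cite[Sec.~11]{KM}. We include the argument, which uses the description of flops in \cite{Ko}.

\begin{lem}\label{oneflop}
Let $Z_1\stackrel{f}{\ra}X\leftarrow Z_2$ be a flop of smooth threefolds with $X$ Gorenstein. Let $U$ be the smooth locus of $X$, viewed as an open set of both $Z_1$ and $Z_2$.
For every deformation $Z_{1,A}$ of $Z_1$, the restriction $U_A$ extends canonically to a deformation of $Z_2$.
\end{lem}

\noindent\textbf{Proof.}
Let $j:U\ra Z_2$ be the inclusion.
We show that $j_*\cO_{U_A}$ is flat over $A$, with reduction $\cO_{Z_2}$.

Since $R^1f_*\cO_{Z_1}=0$, the scheme $X_A=(X,f_*\cO_{Z_{1,A}})$ is a flat deformation of $X$, and it contains $U_A$.
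The formation of $j_*\cO_{U_A}$ commutes with flat base change on $X_A$.
So we may replace $X_A$ by the spectrum of its completed local ring at a singular point.

The singularities of $X$ are terminal and Gorenstein, hence they are isolated hypersurface double points.
A flat deformation of a hypersurface is a hypersurface. By Weierstrass preparation,
$$
X_A=\Spec A[[x,y_1,y_2,y_3]]/(x^2-g(y))
$$
for some $g\in A[[y_1,y_2,y_3]]$. Let $\iota$ be the involution $x\mapsto-x$.

On the central fiber, the quotient by $\iota$ is the spectrum of a regular local ring.
So $D+\iota^*D$ is principal for every Weil divisor $D$, and $\iota$ acts by $-1$ on the class group.
It follows that $\iota\circ f:Z_1\ra X$ is the flop of $f$.
Therefore the composite $Z_{1,A}\ra X_A\stackrel{\iota}{\ra}X_A$ is a flat deformation of $Z_2\ra X$ which is an isomorphism over $U_A$.
The complement of $U$ has codimension two in the regular scheme $Z_2$. So the structure sheaf of this deformation is $j_*\cO_{U_A}$. \qed

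\vspace{0.2cm}

\noindent\textbf{Proof of Proposition \ref{flop}.}
By Th.~\ref{bkr}, both $Z$ and $Z'$ are projective crepant resolutions of the threefold $Y$.
By \cite{Ko} they are joined by a finite sequence of flops over $Y$, and all the intermediate threefolds are smooth.
These are crepant resolutions of $Y$, so they coincide over $Y^\circ$. Hence the flopping curves lie over $W$.

Let $O$ be the open set on which every flop of the sequence is an isomorphism.
Its complements in $Z$ and in $Z'$ are unions of strict transforms of flopping or flopped curves. These curves are complete and rational, which gives 1.
Applying Lemma \ref{oneflop} to each flop in turn gives 2. \qed

\end{document}
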